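\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the large deviations for correlations\\
in the open symmetric exclusion process}
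\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodineau and Dagallier proved large deviation bounds for the time average of the
two-point correlation field of the symmetric simple exclusion process between two
reservoirs, when first the time and then the size of the system diverge. We give a
short proof of their theorem by inserting explicit test functions in the
Donsker--Varadhan formula. It uses no approximation of the invariant measure, no
relative entropy estimate, no log-Sobolev inequality and no elliptic regularity.
The two reservoir densities no longer need to be close, and the lower bound
extends to non-smooth correlation kernels.
\end{abstract}

\section{Introduction}

A diffusive system placed between two reservoirs with unequal densities carries a
steady current, and this current correlates distant regions of the
system~\cite{Spohn,MFT}. The simplest model of this effect is the symmetric simple
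exclusion process with reservoirs (open SSEP). On a segment with about $2N$ sites,
its stationary correlations are of size $1/N$ and have macroscopic range. One may
ask how unlikely it is to measure different correlations over a long time $T$.

At fixed $N$, the theorem of Donsker and Varadhan~\cite{DV} answers this question.
The fraction of time spent in each configuration is close to a prescribed
probability measure $\mu$ with probability about $e^{-TI_N(\mu)}$. The difficulty
is to let $N$ grow, since $I_N$ is only given by a variational formula when the
dynamics is not reversible. Changing the density profile has a cost $I_N$ of order
$N$, while changing the correlations has a cost of order one. The $o(N)$ errors
allowed in the theory of hydrodynamic large deviations~\cite{KOV,KL} are therefore
too large.

Bodineau and Dagallier~\cite{BD} identified the rate function for correlations.
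When the reservoir densities are close, they proved an upper bound, and a matching
lower bound for regular kernels near the stationary one. Their proof rests on the
relative entropy method of Yau~\cite{Yau}, in the form due to Jara and
Menezes~\cite{JM}. They compare each tilted dynamics with a discrete Gaussian
measure whose kernel solves a non-linear elliptic equation, and show that the
relative entropy stays of order $N^{-1/2}$ at all times. Entropy methods have since
been applied to other fluctuation problems~\cite{Dag,DL,LS}, but we know of no
other proof of the theorem of~\cite{BD}.

\medskip

In this article we derive that theorem, for all reservoir densities, directly from
the variational formula for $I_N$. The proof rests on three observations.
\begin{itemize}
\item Testing $I_N(\mu)$ on a quadratic function built from the two-point function
of $\mu$ itself bounds the $L^2$ norm of this two-point function. This gives all
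the compactness that is needed.
\item After that, it is enough to consider functions of finitely many Fourier modes
of the density. On these the generator acts as an Ornstein--Uhlenbeck operator with
a random diffusion matrix. Only a law of large numbers for this matrix is required,
with no rate.
\item Rare configurations with very large modes escape this law of large numbers,
but may still contribute to the correlations. Adding a Lyapunov function to the
test function gives their contribution the right sign.
\end{itemize}
Apart from the Donsker--Varadhan theorem for finite Markov chains and textbook
functional analysis, the argument is self-contained.

\medskip

Several of the ideas come from earlier work. The rate function, its
Euler--Lagrange equation and the use of quadratic tilts are from~\cite{BD}. Taking
$T$ large first and then studying the variational limit of a Donsker--Varadhan
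functional is the strategy of Bertini, Gabrielli and Landim~\cite{BGL}, who treat
the density and the current at the scale of hydrodynamic large deviations; see
also~\cite{Mariani}. Our $L^2$ bound exploits the closed equation for two-point
functions used by Spohn~\cite{Spohn}, and the law of large numbers is a form of the
one-block estimate of Guo, Papanicolaou and Varadhan~\cite{GPV}. Passing to the
limit in $e^{-F}\cL e^F$, with a Lyapunov function to control infinity, is in the
spirit of Feng and Kurtz~\cite{FK}. The Ornstein--Uhlenbeck limit of the
fluctuations of the open SSEP is proven in~\cite{LMO}, and large deviations of
quadratic functionals of Gaussian processes are studied in~\cite{BrD,dBT}; these
results guide the computations but are not used.

Section~\ref{sec_results} states the result and compares it with that
of~\cite{BD}. Section~\ref{sec_main} contains the microscopic estimates. The upper
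and lower bounds are proven in Sections~\ref{sec_upper} and~\ref{sec_lower}, and
the Euler--Lagrange equation is solved in Appendix~\ref{app_EL}.

\section{Notations and results}\label{sec_results}

\subsection{The microscopic model}

Fix $\rho_-,\rho_+\in(0,1)$. For $N\geq2$, let $\Lambda_N=\{-N+1,\dots,N-1\}$ and
$\Omega_N=\{0,1\}^{\Lambda_N}$. A configuration $\eta\in\Omega_N$ is extended by
$\eta_{\pm N}=\rho_\pm$. The letter $b$ always ranges over $\{-N,\dots,N-1\}$ and
labels the bond $\{b,b+1\}$. For a bulk bond, that is $-N<b<N-1$, the configuration
$\eta^b$ is obtained by exchanging $\eta_b$ and $\eta_{b+1}$. For the two boundary
bonds, it is obtained by flipping the occupation number of the endpoint that lies
in $\Lambda_N$. The open SSEP is the irreducible Markov chain with generator
\begin{equation}\label{eq_gen}
\cL F=\frac{N^2}{2}\sum_b c_b\nabla_bF,\qquad
c_b=\eta_b(1-\eta_{b+1})+\eta_{b+1}(1-\eta_b),
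\end{equation}
where $\nabla_bF(\eta)=F(\eta^b)-F(\eta)$. Its law is denoted by $\Prob$. The
initial distribution is arbitrary; in~\cite{BD} it is the invariant measure. If
$s_b\in\{-1,0,1\}$ is the net number of particles that pass from $b$ to $b+1$ in
the move $\eta\to\eta^b$, then for every bond
\begin{equation}\label{eq_cs}
c_bs_b=\eta_b-\eta_{b+1},\qquad c_bs_b^2=c_b\leq1 .
\end{equation}

Let $\bar\rho$ be the affine function on $[-1,1]$ with $\bar\rho(\pm1)=\rho_\pm$,
and let $\bar\sigma=\bar\rho(1-\bar\rho)$. Note that $|\bar\rho'|\leq1/2$ and
$\bar\sigma\leq1/4$. We write $\bar\rho_i=\bar\rho(i/N)$,
$\bar\sigma_i=\bar\sigma(i/N)$ and $\bar\eta_i=\eta_i-\bar\rho_i$, with
$\bar\eta_i=0$ for $i\notin\Lambda_N$.

\subsection{The correlation field and its topology}

Let $\square=(-1,1)^2$. The $L^2$ scalar product and norm, on $\square$ or on
$(-1,1)$, are written $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. As
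in~\cite{BD}, the space $\cT$ of test functions consists of the functions that are
$H^2$ on each of the triangles $\{x<y\}$ and $\{x>y\}$ of $\square$. By Sobolev
embedding they are bounded, and continuous off the diagonal. Let $\cT'_s$ be the
set of elements of the dual of $\cT$ that are invariant under the exchange of $x$
and $y$, with the weak$^*$ topology. The correlation field and its time average are
the elements of $\cT_s'$ given by
\begin{equation}
\Pi^N(\phi)=\frac1{4N}\sum_{i\neq j\in\Lambda_N}\bar\eta_i\bar\eta_j\,
\phi\Big(\frac iN,\frac jN\Big),\qquad
\bar\Pi^N_T=\frac1T\int_0^T\Pi^N_t\,dt ,
\end{equation}
where $\Pi^N_t$ is evaluated at the configuration $\eta(t)$. A symmetric kernel
$k\in L^2(\square)$ is identified with $\frac14\langle k,\cdot\rangle\in\cT'_s$.
The kernel of the steady state~\cite{Spohn} is
\begin{equation}
k_0(x,y)=-(\bar\rho')^2\,\frac{(1+\min(x,y))(1-\max(x,y))}{2},
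\end{equation}
that is, $-(\bar\rho')^2$ times the Dirichlet Green function of $-d^2/dx^2$ on
$(-1,1)$.

\subsection{Large deviation bounds}

\noindent\textbf{The rate function.}
Let $\bH$ be the Hilbert space of symmetric functions in $H^1_0(\square)$, with
$\langle u,v\rangle_\bH=\langle\partial_1u,\partial_1v\rangle
=\frac12\int_\square\nabla u\cdot\nabla v$. It contains $k_0$. For a symmetric
$k\in L^2(\square)$, let $C_k$ be the operator
$C_k\psi(x)=\bar\sigma(x)\psi(x)+\int k(x,y)\psi(y)\,dy$ on $L^2((-1,1))$, and set
\begin{equation}
Q_k(h,\phi)=\int_{-1}^1\bar\sigma(z)\,
\big\langle\partial_1h(z,\cdot),C_k\,\partial_1\phi(z,\cdot)\big\rangle\,dz,
\qquad h,\phi\in\bH .
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_Qbound}
|Q_k(h,\phi)|\leq\tfrac14\big(\tfrac14+\|k\|_2\big)\|h\|_\bH\|\phi\|_\bH .
\end{equation}
Our set of biases is the ball $\cB=\{h\in\bH:\|h\|_\bH\leq\pi/2\}$. For
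$k,h\in\bH$, define
\begin{equation}\label{eq_J}
J_h(k)=\frac14\langle k-k_0,h\rangle_\bH-\frac18Q_k(h,h),\qquad
\cI(k)=\sup_{h\in\cB}J_h(k),
\end{equation}
and let $\cI=+\infty$ on $\cT'_s\setminus\bH$. A bias $h$ is a critical point of
$J_\cdot(k)$ when the Euler--Lagrange equation holds:
\begin{equation}\label{eq_EL}
\forall\phi\in\bH,\qquad\langle k-k_0,\phi\rangle_\bH=Q_k(h,\phi).
\end{equation}
The next lemma is proven in Appendix~\ref{app_EL} by a contraction argument.

\begin{lemma}\label{lem_EL}
For each $h\in\cB$, equation~\eqref{eq_EL} has a unique solution $k=k_h$ in $\bH$.
The map $h\mapsto k_h$ is continuous from $\cB$ to $\bH$.
\end{lemma}

\begin{theorem}\label{thm_main}
Let $\rho_-,\rho_+\in(0,1)$ and $\cK=\{k_h:h\in\cB\}$. For every closed set
$\mathcal C$ and every open set $\mathcal O$ of $\cT'_s$,
\begin{align}
\limsup_{N\to\infty}\limsup_{T\to\infty}\frac1T\log
\Prob\big(\bar\Pi^N_T\in\mathcal C\big)&\leq-\inf_{\mathcal C}\cI,
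\label{eq_upper}\\
\liminf_{N\to\infty}\liminf_{T\to\infty}\frac1T\log
\Prob\big(\bar\Pi^N_T\in\mathcal O\big)&\geq-\inf_{\mathcal O\cap\cK}\cI .
\label{eq_lower}
\end{align}
Moreover, for every $h\in\cB$,
\begin{equation}\label{eq_max}
\cI(k_h)=\sup_{\phi\in\bH}J_\phi(k_h)=J_h(k_h)=\frac18Q_{k_h}(h,h).
\end{equation}
\end{theorem}

\noindent\textbf{The theorem of Bodineau and Dagallier.}
The biases of~\cite[Section 2.4]{BD} form a set $\cS(\epsilon)$. All we need to know
is that each $h\in\cS(\epsilon)$ is symmetric, is $C^3$ on each closed triangle,
vanishes on $\partial\square$ and satisfies $\|\partial_1h\|_\infty\leq\epsilon$. In
particular $h\in\bH$ and $\|h\|_\bH\leq2\epsilon$. The rate function $\cI_\epsilon$
of~\cite{BD} is the supremum over $h\in\cS(\epsilon)$ of
\begin{equation}\label{eq_JBD}
-\frac18\langle k,\Delta h\rangle
+\frac14\int_{-1}^1k(x,x)\,(\partial_2-\partial_1)h(x_+,x)\,dx
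+\frac{(\bar\rho')^2}4\int_{-1}^1h(x,x)\,dx-\frac18Q_k(h,h)
\end{equation}
if $k$ is $H^1$ on each triangle, and is $+\infty$ otherwise. Here $\Delta h$ is
computed off the diagonal, $k(x,x)$ is a trace and $x_+$ denotes a limit from the
right. Let $\cI_\infty=\sup_{\epsilon>0}\cI_\epsilon$, and let $\mathcal C_B$ be the
set of solutions of~\eqref{eq_EL} with $h\in\cS(\epsilon_B)$.\footnote{Numbering
refers to the arXiv version of~\cite{BD}. The Dirichlet conditions on $h$ and on
the solutions $k$ are stated there in Section 2.3 and Proposition F.1, and
\eqref{eq_EL} is the equation of Proposition F.1. In Proposition 2.2 the equation
is printed with another coefficient, which amounts to replacing $h$ by $-h/2$. That
reading gives a smaller set $\mathcal C_B$, so it is covered as well.}
Theorem 2.3 of~\cite{BD} is the following statement, for a sufficiently small
$\epsilon_B$ depending on $\rho_-$ and under the assumption
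$0\leq\bar\rho'\leq\epsilon_B$.

\begin{corollary}\label{cor_BD}
Let $\rho_-,\rho_+\in(0,1)$ and $0<\epsilon_B\leq\pi/4$. Then
$\cI_{\epsilon_B}=\cI_\infty$ on $\mathcal C_B$, and
\eqref{eq_upper}--\eqref{eq_lower} hold with $\cI_{\epsilon_B}$ and $\mathcal C_B$
in place of $\cI$ and $\cK$.
\end{corollary}

\begin{proof}
Let $k\in\bH$. By Green's formula on each triangle, the first two terms
of~\eqref{eq_JBD} add up to $\frac14\langle k,h\rangle_\bH$. By the definition of
the Green function, the third one is $-\frac14\langle k_0,h\rangle_\bH$.
Thus~\eqref{eq_JBD} equals $J_h(k)$. As $\cS(\epsilon_B)\subset\cB$, we get
$\cI_{\epsilon_B}\leq\cI$ on all of $\cT'_s$, and $\mathcal C_B\subset\cK$.
By~\eqref{eq_max}, the functions $\cI$, $\cI_{\epsilon_B}$ and $\cI_\infty$ agree on
$\mathcal C_B$.
\end{proof}

\subsection{The variational method}

The \emph{cost} of a probability measure $\mu$ on $\Omega_N$ is
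\begin{equation}\label{eq_DV}
I_N(\mu)=\sup_{F:\Omega_N\to\R}\mu\big(-e^{-F}\cL e^F\big),\qquad
e^{-F}\cL e^F=\frac{N^2}2\sum_bc_b\big(e^{\nabla_bF}-1\big).
\end{equation}
The Donsker--Varadhan theorem for irreducible finite chains (\cite{DV}, see
also~\cite[Chapter IV]{dH}) states that, for any initial distribution,
$\frac1T\int_0^T\delta_{\eta(t)}\,dt$ satisfies a large deviation principle with
speed $T$ and rate function $I_N$. The field $\bar\Pi^N_T$ is the image of this
random measure under the continuous map $\mu\mapsto\mu(\Pi^N)\in\cT'_s$. Hence, for
$\mathcal C$ closed and $\mathcal O$ open,
\begin{align}
\limsup_{T\to\infty}\frac1T\log\Prob\big(\bar\Pi^N_T\in\mathcal C\big)
&\leq-\inf\big\{I_N(\mu):\mu(\Pi^N)\in\mathcal C\big\},\label{eq_DVup}\\
\liminf_{T\to\infty}\frac1T\log\Prob\big(\bar\Pi^N_T\in\mathcal O\big)
&\geq-\inf\big\{I_N(\mu):\mu(\Pi^N)\in\mathcal O\big\}.\label{eq_DVlow}
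\end{align}
Time plays no further role. We say that a sequence $(\mu_N)$ of probability
measures on $\Omega_N$, indexed by an infinite set of integers, has \emph{bounded
cost} if $\sup_NI_N(\mu_N)<\infty$. Such sequences are controlled by the next
estimate. For an array $u$ with two indices, write
$\|u\|_N^2=N^{-2}\sum_{i,j}u_{ij}^2$, with scalar product
$\langle\cdot,\cdot\rangle_N$. The two-point function of $\mu$ is
\begin{equation}
k^\mu_{ij}=N\mu(\bar\eta_i\bar\eta_j)\,\mathbf 1_{i\neq j},\qquad -N\leq i,j\leq N.
\end{equation}

\begin{proposition}\label{prop_L2}
Every probability measure $\mu$ on $\Omega_N$ satisfies
$\|k^\mu\|_N\leq64\,I_N(\mu)+5$.
\end{proposition}

\subsection{Comments on the result}

Besides removing the assumption on $\bar\rho'$, Theorem~\ref{thm_main} gives the
lower bound for non-smooth kernels, which is sketched in~\cite[Section 5.3]{BD}. In
fact $\cK$ contains a neighbourhood of $k_0$ in $\bH$, see Remark~\ref{rem_nbhd}. A
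restriction on the size of the bias remains, and we do not claim that the radius
$\pi/2$ is optimal.

The method of~\cite{BD} gives information that ours does not. We do not recover
their entropy estimate, nor the extensions to other orders of the limits in $T$ and
$N$ that they discuss. Also, our proof uses that $\cL$ does not increase the degree
of a polynomial in $\eta$, which is false for general lattice gases.

\section{Main ingredient: measures with bounded cost}\label{sec_main}

\subsection{The bound on the two-point function}

Separating the diagonal terms, and applying the Cauchy--Schwarz inequality to the
others, we have for every probability measure $\mu$ and all real numbers $\psi_i$:
\begin{equation}\label{eq_var}
\mu\Big(\Big(\sum_i\psi_i\bar\eta_i\Big)^2\Big)
\leq\big(1+\|k^\mu\|_N\big)\sum_i\psi_i^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_L2}]
Let $(u_{ij})_{-N\leq i,j\leq N}$ be a symmetric array that vanishes when $i=j$ or
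$|i|=N$. It will be chosen proportional to $k^\mu$. Set
\[
\partial u_{bj}=N(u_{b+1,j}-u_{bj})\,\mathbf 1_{j\notin\{b,b+1\}},\qquad
\bar u=\frac1{2N}\sum_bu_{b,b+1},\qquad w_b=2\bar u-u_{b,b+1}.
\]
For $i\neq j$, write $u_{ij}$ as a sum of increments between $i$ and the end of the
segment that can be reached without meeting $j$. This gives
$u_{ij}^2\leq\frac2N\sum_b(\partial u_{bj})^2$, and therefore
\begin{equation}\label{eq_poinc}
\|u\|_N\leq2\|\partial u\|_N,\qquad
\sum_bw_b^2=\sum_bu_{b,b+1}^2\leq2N\|\partial u\|_N^2,\qquad
|\bar u|\leq\|\partial u\|_N .
\end{equation}

\noindent\textbf{Step 1: an exact identity.}
Consider the test function
\[
F=\frac1{4N}\sum_{i,j}u_{ij}\bar\eta_i\bar\eta_j
+\frac{\bar\rho'}{N^2}\sum_ia_i\bar\eta_i,\qquad
a_i=\sum_{b<i}(\bar u-u_{b,b+1}).
\]
Since $a_{\pm N}=0$, and $\nabla_b(\bar\eta_b\bar\eta_{b+1})=s_b\bar\rho'/N$ in the
bulk, every bond satisfies
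\begin{equation}\label{eq_gradF}
\nabla_bF=\frac{s_b}{2N^2}\Big(\sum_j\partial u_{bj}\,\bar\eta_j+\bar\rho'w_b\Big).
\end{equation}
By~\eqref{eq_cs},
\[
\cL F=\frac14\sum_b\Big(\bar\eta_b-\bar\eta_{b+1}-\frac{\bar\rho'}N\Big)
\Big(\sum_j\partial u_{bj}\,\bar\eta_j+\bar\rho'w_b\Big).
\]
The terms of degree one in $\bar\eta$ cancel, because for $j\in\Lambda_N$ both
$w_j-w_{j-1}$ and $\frac1N\sum_b\partial u_{bj}$ equal $u_{j-1,j}-u_{j,j+1}$. As
$\sum_bw_b=2N\bar u$, what remains is
\begin{equation}\label{eq_LF}
-\mu(\cL F)=\frac14\langle\partial k^\mu,\partial u\rangle_N
+\frac{(\bar\rho')^2}2\,\bar u .
\end{equation}

\noindent\textbf{Step 2: choice of $u$.}
We may assume $k^\mu\neq0$. Take $u=k^\mu/(4\|\partial k^\mu\|_N)$, so that
$\|\partial u\|_N=1/4$. By~\eqref{eq_LF}, and~\eqref{eq_poinc} for $u$ and $k^\mu$,
\[
-\mu(\cL F)\geq\frac{\|\partial k^\mu\|_N}{16}-\frac1{32}
\geq\frac{\|k^\mu\|_N-1}{32}.
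\]
Next, \eqref{eq_poinc} and~\eqref{eq_gradF} give
$|\nabla_bF|\leq\sqrt{2N}(N+1)/(8N^2)\leq1$ and, together with~\eqref{eq_var},
\[
\frac{N^2}2\sum_b\mu\big((\nabla_bF)^2\big)
\leq\frac1{4N^2}\sum_b\Big[\big(1+\|k^\mu\|_N\big)\sum_j(\partial u_{bj})^2+w_b^2\Big]
\leq\frac{\|k^\mu\|_N+3}{64}.
\]
Since $e^x-1\leq x+x^2$ for $|x|\leq1$, formula~\eqref{eq_DV} yields
\[
I_N(\mu)\geq-\mu(\cL F)-\frac{N^2}2\sum_b\mu\big((\nabla_bF)^2\big)
\geq\frac{\|k^\mu\|_N-5}{64}.\qedhere
\]
\end{proof}

\subsection{Nearest-neighbour products}

\begin{lemma}\label{lem_block}
Let $(\mu_N)$ have bounded cost, and let $\psi_i\in[-1,1]$ be weights that may
depend on $N$. Then $U=\frac1N\sum_{i\in\Lambda_N}\psi_i\bar\eta_i\bar\eta_{i+1}$
satisfies $\mu_N(U^2)\to0$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_N$. For a bulk bond, let
$H_b=\big[\sum_\eta(\sqrt{\mu(\eta^b)}-\sqrt{\mu(\eta)})^2\big]^{1/2}$. A change of
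variables and the Cauchy--Schwarz inequality give
$|\mu(\nabla_bG)|\leq2H_b\|G\|_\infty$ for every function $G$. Take
$F(\eta)=\frac12\log(\mu(\eta)+\delta)$ in~\eqref{eq_DV} and let
$\delta\downarrow0$:
\[
\frac2{N^2}I_N(\mu)\geq\sum_b\sum_\eta c_b(\eta)
\Big(\mu(\eta)-\sqrt{\mu(\eta)\mu(\eta^b)}\Big)
\geq\frac12\sum_{b\text{ bulk}}H_b^2-2,
\]
where each boundary bond contributes at least $-1$. Thus
$\sum_{b\text{ bulk}}H_b=O(\sqrt N)$.

For $r\geq1$, let $U_r=\frac1N\sum_{i\in\Lambda_N}\psi_i\bar\eta_i\bar\eta_{i+r}$.
Note that $|U|\leq2$ and $\nabla_bU=O(1/N)$. So if $b=i+r$ is a bulk bond,
\[
U\bar\eta_i(\bar\eta_{b+1}-\bar\eta_b)=\nabla_b\big(U\bar\eta_i\bar\eta_b\big)+O(1/N).
\]
The left-hand side is bounded if $i+r=N-1$, and vanishes if $i+r\geq N$. Summing
over $i$, we find $\mu(UU_{r+1})-\mu(UU_r)=O(N^{-1/2})$, uniformly in $r$. Hence, for
every integer $\ell\geq1$,
\[
\mu(U^2)=\frac1N\sum_{i\in\Lambda_N}\psi_i\,
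\mu\Big(U\bar\eta_i\,\frac1\ell\sum_{r=1}^\ell\bar\eta_{i+r}\Big)+O(\ell N^{-1/2})
=O(\ell^{-1/2})+O(\ell N^{-1/2}),
\]
by~\eqref{eq_var} and Proposition~\ref{prop_L2}. Let $N$, then $\ell$, go to
infinity.
\end{proof}

\subsection{The generator on finitely many modes}

The functions $e_m(x)=\sin(m\pi(1+x)/2)$, $m\geq1$, form an orthonormal basis of
$L^2((-1,1))$, with $-e_m''=\lambda_me_m$ and $\lambda_m=(m\pi/2)^2$. For a symmetric
$u\in L^2(\square)$, let $\hat u_{mn}=\langle u,e_m\otimes e_n\rangle$. Then
$u\in\bH$ if and only if $\sum_{m,n}\lambda_m\hat u_{mn}^2<\infty$, and
\begin{equation}\label{eq_fourier}
\langle u,\phi\rangle_\bH=\sum_{m,n}\lambda_m\hat u_{mn}\hat\phi_{mn}.
\end{equation}
Let $\bH_M$ be the set of $\phi\in\bH$ such that $\hat\phi_{mn}=0$ unless
$m,n\leq M$; we then view $\hat\phi$ as a symmetric $M\times M$ matrix. By
orthogonal projection, $\bigcup_M\bH_M$ is dense in $\bH$ and
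$\bigcup_M(\cB\cap\bH_M)$ is dense in $\cB$. For $\phi\in\bH_M$, we
use~\eqref{eq_fourier} to define $\langle u,\phi\rangle_\bH$, and hence $J_\phi(u)$,
for every symmetric $u\in L^2(\square)$.

Fix $M$. Constants may depend on $M$, but never on $N$ or $\eta$. Define vectors
$Y,v_b\in\R^M$ and $M\times M$ matrices $A^N,A,D$ by
\begin{gather*}
Y_m=\frac1{\sqrt N}\sum_{i\in\Lambda_N}\bar\eta_i\,e_m(i/N),\qquad
v_{b,m}=N\int_{b/N}^{(b+1)/N}e_m',\\
A^N=\frac1{2N}\sum_bc_b\,v_bv_b^{\mathsf T},\qquad
A_{mn}=\int_{-1}^1\bar\sigma\,e_m'e_n',\qquad
D=\operatorname{diag}(\lambda_1,\dots,\lambda_M).
\end{gather*}
We write $|\cdot|$ for Euclidean norms, and $|\xi|_B^2=\xi\cdot B\xi$ for a matrix
$B\geq0$. Then
\begin{equation}\label{eq_matrix}
0\leq A^N\leq\tfrac12D,\qquad0\leq A\leq\tfrac14D,\qquad
|\hat h\xi|_D\leq|\xi|_D\quad\text{for }h\in\cB\cap\bH_M,\ \xi\in\R^M .
\end{equation}
The first two bounds follow from $\int e_m'e_n'=D_{mn}$, Jensen's inequality,
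$c_b\leq1$ and $\bar\sigma\leq1/4$. For the third,
$|\hat h\xi|_D^2\leq\|h\|_\bH^2|\xi|^2\leq\lambda_1|\xi|^2\leq|\xi|_D^2$. This is
where the radius $\pi/2$ comes from.

For $F:\Omega_N\to\R$, define the tilted generator
$\cL_FG=\frac{N^2}2\sum_bc_be^{\nabla_bF}\nabla_bG$. For a matrix $B\geq0$ and a
smooth function $f$ of $\xi\in\R^M$, set
\begin{equation}
\cG_Bf=-\tfrac12D\xi\cdot\nabla f+\tfrac12\tr(B\nabla^2f),\qquad
\cH_Bf=\cG_Bf+\tfrac12|\nabla f|_B^2 .
\end{equation}

\begin{lemma}\label{lem_taylor}
Let $f:\R^M\to\R$ be smooth with bounded second and third derivatives, and let
$F=f(Y)$. Let $g$ be a polynomial of degree at most $p$, where $p\geq2$. Then
\begin{align}
e^{-F}\cL e^F&=(\cH_{A^N}f)(Y)+O\big(N^{-1}(1+|Y|^2)\big),\label{eq_expH}\\
\cL_F\,g(Y)&=\big(\cG_{A^N}g+\nabla f\cdot A^N\nabla g\big)(Y)
+O\big(N^{-1}(1+|Y|^p)\big).\label{eq_expL}
\end{align}
\end{lemma}

\begin{proof}
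We have $\nabla_bY=s_bN^{-3/2}v_b$, and $\sum_bv_b=0$. By~\eqref{eq_cs} and a
summation by parts,
\begin{gather*}
\cL Y_m=\frac{\sqrt N}2\sum_b(\bar\eta_b-\bar\eta_{b+1})v_{b,m}
=-2N^2\sin^2\Big(\frac{m\pi}{4N}\Big)Y_m=-\Big(\frac{\lambda_m}2+O(N^{-2})\Big)Y_m,\\
\frac{N^2}2\sum_bc_b\,(\nabla_bY)(\nabla_bY)^{\mathsf T}=A^N .
\end{gather*}
Let $r=1+|Y|$, and note that $r=O(\sqrt N)$. With derivatives evaluated at $Y$,
Taylor's formula reads
\[
\nabla_b\,g(Y)=\nabla g\cdot\nabla_bY+\tfrac12\nabla_bY\cdot\nabla^2g\,\nabla_bY
+O(N^{-9/2}r^{p-2}),
\]
where the first two terms are $O(N^{-3/2}r^{p-1})$ and $O(N^{-3}r^{p-2})$. The same
holds for $f$ with $p=2$. In particular $\nabla_bF=O(N^{-3/2}r)=O(1/N)$, so the
exponential can be expanded:
\begin{align*}
e^{\nabla_bF}-1&=\nabla_bF+\tfrac12(\nabla f\cdot\nabla_bY)^2+O(N^{-4}r^2),\\
e^{\nabla_bF}\,\nabla_b\,g(Y)&=\nabla_b\,g(Y)
+(\nabla f\cdot\nabla_bY)(\nabla g\cdot\nabla_bY)+O(N^{-4}r^p).
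\end{align*}
Multiply by $N^2c_b/2$ and sum over the $2N$ bonds.
\end{proof}

For $h\in\bH_M$, let $q_h(\xi)=\frac14\,\xi\cdot\hat h\xi$. The rate function and
the Euler--Lagrange equation arise from these quadratic forms.

\begin{lemma}\label{lem_limit}
Let $(\mu_N)$ have bounded cost. There are a subsequence and a symmetric
$k\in L^2(\square)$, with $C_k\geq0$, such that $\mu_N(\Pi^N)\to k$ in $\cT'_s$.
Along this subsequence, for every $M$ and all $h,\phi\in\bH_M$,
\begin{gather}
\sup_N\mu_N(|Y|^2)<\infty,\qquad\mu_N\big(|A^N-A|^2\big)\to0,\label{eq_LLN}\\
\mu_N\big((\cG_Aq_\phi+\nabla q_h\cdot A\nabla q_\phi)(Y)\big)
\to\tfrac14\big[Q_k(h,\phi)-\langle k-k_0,\phi\rangle_\bH\big],\label{eq_limL}\\
\mu_N\big(\cH_Aq_h(Y)\big)\to-J_h(k).\label{eq_limH}
\end{gather}
\end{lemma}

\begin{proof}
View an array as a step function on $\square$, constant on the cells
$[\frac iN,\frac{i+1}N)\times[\frac jN,\frac{j+1}N)$. By
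Proposition~\ref{prop_L2}, a subsequence of $k^{\mu_N}$ converges weakly in
$L^2(\square)$ to a symmetric $k$. For $\phi\in\cT$, let $\phi^N_{ij}$ equal
$\phi(i/N,j/N)$ if $i\neq j\in\Lambda_N$, and $0$ otherwise. Then $\phi^N\to\phi$ in
$L^2(\square)$ by dominated convergence, so that
$\mu_N(\Pi^N(\phi))=\frac14\langle k^{\mu_N},\phi^N\rangle
\to\frac14\langle k,\phi\rangle$.

By~\eqref{eq_var}, $\mu_N(|Y|^2)$ is bounded, and $\frac1N\sum_i\psi_i\bar\eta_i$
tends to $0$ in $L^2(\mu_N)$ for bounded weights $\psi_i$. Together with
Lemma~\ref{lem_block} and the expansion
\[
c_b=2\bar\sigma_b+(1-2\bar\rho_{b+1})\bar\eta_b+(1-2\bar\rho_b)\bar\eta_{b+1}
-2\bar\eta_b\bar\eta_{b+1}+O(1/N),
\]
this proves~\eqref{eq_LLN}. Similarly, since
$\bar\eta_i^2=\bar\sigma_i+(1-2\bar\rho_i)\bar\eta_i$,
\[
\mu_N(Y_mY_n)=4\mu_N\big(\Pi^N(e_m\otimes e_n)\big)
+\frac1N\sum_i\mu_N(\bar\eta_i^2)\,(e_me_n)(i/N)\to\langle e_m,C_ke_n\rangle .
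\]
As $M$ is arbitrary, this shows that $C_k\geq0$. It also gives
\begin{equation}\label{eq_limQ}
4\mu_N\big((\nabla q_h\cdot A\nabla q_\phi)(Y)\big)\to
\sum_{m,n,m',n'}\hat h_{mn}\hat\phi_{m'n'}A_{mm'}\langle e_n,C_ke_{n'}\rangle
=Q_k(h,\phi).
\end{equation}
Next, integrate $2e_m'e_n'=(\lambda_m+\lambda_n)e_me_n+(e_me_n)''$ against
$\bar\sigma$. Since $\bar\sigma''=-2(\bar\rho')^2$, and the operator with kernel
$k_0$ maps $e_n$ to $-(\bar\rho')^2e_n/\lambda_n$, we get
$2A_{mn}=(\lambda_m+\lambda_n)\langle e_m,C_{k_0}e_n\rangle$. By symmetry of
$\hat\phi$, it follows that
\begin{equation}\label{eq_limG}
-4\mu_N\big(\cG_Aq_\phi(Y)\big)
=\sum_{m,n}\lambda_m\hat\phi_{mn}\big[\mu_N(Y_mY_n)-\langle e_m,C_{k_0}e_n\rangle\big]
\to\langle k-k_0,\phi\rangle_\bH .
\end{equation}
Both~\eqref{eq_limL} and~\eqref{eq_limH} follow
from~\eqref{eq_limQ}--\eqref{eq_limG}.
\end{proof}

\section{Upper bound}\label{sec_upper}

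The upper bound reduces to the following statement.

\begin{proposition}\label{prop_liminf}
Let $(\mu_N)$ have bounded cost, and consider the subsequence and the limit $k$
given by Lemma~\ref{lem_limit}. Then $k\in\bH$, and
$\cI(k)\leq\liminf_NI_N(\mu_N)$ along this subsequence.
\end{proposition}

\begin{proof}[Proof of~\eqref{eq_upper}]
Let $\ell=\liminf_N\inf\{I_N(\mu):\mu(\Pi^N)\in\mathcal C\}$. By~\eqref{eq_DVup},
we must show $\ell\geq\inf_{\mathcal C}\cI$, and we may assume $\ell<\infty$. Along
a subsequence, choose $\mu_N$ with $\mu_N(\Pi^N)\in\mathcal C$ and
$I_N(\mu_N)\to\ell$. The limit $k$ of Lemma~\ref{lem_limit} belongs to the closed
set $\mathcal C$, and $\cI(k)\leq\ell$ by Proposition~\ref{prop_liminf}.
\end{proof}

In view of~\eqref{eq_limH}, the natural test function for
Proposition~\ref{prop_liminf} is $q_h(Y)$. However, replacing $A^N$ by $A$ then
produces an error $|A^N-A|\,|Y|^2$, and we do not know that $|Y|^2$ is uniformly
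integrable. We therefore modify $q_h$ far from the origin.

\begin{lemma}\label{lem_lyap}
Let $h\in\cB\cap\bH_M$. There is a constant $C$ with the following property. For
each $R\geq1$, there is a smooth $f:\R^M\to\R$ with bounded second and third
derivatives such that, for all $\xi\in\R^M$ and all symmetric matrices
$0\leq B\leq\frac12D$,
\begin{equation}\label{eq_lyap}
\cH_Bf(\xi)\leq\cH_Aq_h(\xi)+CR^2|B-A|+C\,\mathbf 1_{|\xi|\geq R}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\theta$ with $\theta=0$ on $[0,1]$, $\theta'=1$ on
$[2,\infty)$ and $0\leq\theta'\leq1$. Set
\[
f(\xi)=q_h(\xi)+\frac{R^2}4\,\theta\big(|\xi|^2/R^2\big),\qquad
t=\theta'\big(|\xi|^2/R^2\big).
\]
Then $\nabla f=\frac12(\hat h\xi+t\xi)$, and
$|\nabla^2f-\nabla^2q_h|\leq C\mathbf 1_{|\xi|\geq R}$ with $C$ independent of $R$.
Hence
\begin{gather*}
\cH_Bf-\cH_Aq_h\leq E_B+C|B-A|+C\,\mathbf 1_{|\xi|\geq R},\\
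E_B=-\frac t4|\xi|_D^2+\frac18|\hat h\xi+t\xi|_B^2-\frac18|\hat h\xi|_A^2 .
\end{gather*}
If $|\xi|^2\geq2R^2$, then $t=1$. By~\eqref{eq_matrix},
$|\hat h\xi+\xi|_B^2\leq\frac12|\hat h\xi+\xi|_D^2\leq2|\xi|_D^2$, so $E_B\leq0$. If
$|\xi|^2<2R^2$, then $E_B\leq E_A+CR^2|B-A|$ and, by~\eqref{eq_matrix} again,
\[
E_A=-\frac t4|\xi|_D^2+\frac t4\,\hat h\xi\cdot A\xi+\frac{t^2}8|\xi|_A^2
\leq t\,|\xi|_D^2\Big(-\frac14+\frac1{16}+\frac1{32}\Big)\leq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_liminf}]
Let $\ell=\liminf_NI_N(\mu_N)$ and $h\in\cB\cap\bH_M$. Take $F=f(Y)$
in~\eqref{eq_DV}, with $f$ given by Lemma~\ref{lem_lyap}. By~\eqref{eq_expH},
\eqref{eq_lyap} with $B=A^N$, and Markov's inequality,
\[
I_N(\mu_N)\geq-\mu_N\big(\cH_Aq_h(Y)\big)-CR^2\mu_N\big(|A^N-A|\big)
-\Big(\frac C{R^2}+\frac{C(R)}N\Big)\mu_N\big(1+|Y|^2\big).
\]
Let $N$, then $R$, go to infinity. By~\eqref{eq_LLN} and~\eqref{eq_limH},
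\begin{equation}\label{eq_finite}
\forall M\geq1,\quad\forall h\in\cB\cap\bH_M,\qquad J_h(k)\leq\ell .
\end{equation}
By~\eqref{eq_Qbound}, $Q_k(h,h)$ is bounded on $\cB$. So~\eqref{eq_finite} bounds,
uniformly in $M$, the quantity
\[
\sup_{h\in\cB\cap\bH_M}\langle k-k_0,h\rangle_\bH
=\frac\pi2\Big(\sum_{m,n\leq M}\lambda_m\langle k-k_0,e_m\otimes e_n\rangle^2\Big)^{1/2}.
\]
Thus $k\in\bH$. The map $h\mapsto J_h(k)$ is then continuous on $\bH$,
and~\eqref{eq_finite} extends to all $h\in\cB$ by density.
\end{proof}

\section{Lower bound}\label{sec_lower}

\subsection{Biases with finitely many modes}

\begin{proposition}\label{prop_recovery}
Let $h\in\cB\cap\bH_M$ for some $M$. Then $C_{k_h}\geq0$, and there are probability
measures $\mu_N$ on $\Omega_N$, $N\geq2$, such that $\mu_N(\Pi^N)\to k_h$ in
$\cT'_s$ and $I_N(\mu_N)\to J_h(k_h)$.
\end{proposition}

\begin{proof}
Let $F=q_h(Y)$, and let $\mu_N$ be the invariant measure of the tilted generator
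$\cL_F$. Neither $F$ nor $\mu_N$ changes if $M$ is increased, so what follows holds
for all large $M$.

\smallskip
\noindent\textbf{Step 1: a fourth moment.}
Apply~\eqref{eq_expL} with $g(\xi)=|\xi|^4$:
\[
\cL_F|Y|^4=2|Y|^2\big(\hat hY\cdot A^NY-|Y|_D^2\big)+O(|Y|^2)
+O\big(N^{-1}(1+|Y|^4)\big).
\]
By~\eqref{eq_matrix}, $\hat hY\cdot A^NY\leq\frac12|Y|_D^2$. Since
$|Y|_D^2\geq2|Y|^2$, we get $\cL_F|Y|^4\leq C-|Y|^4$ for large $N$. By invariance,
$\mu_N(|Y|^4)\leq C$.

\smallskip
\noindent\textbf{Step 2: the cost.}
For any function $G$, the inequality $e^x\geq1+x$ gives
\[
e^{-F-G}\cL e^{F+G}\geq e^{-F}\cL e^F+\cL_FG .
\]
As $\mu_N(\cL_FG)=0$, the supremum in~\eqref{eq_DV} is attained at $F$.
By~\eqref{eq_expH} and Step 1,
\begin{equation}\label{eq_cost}
I_N(\mu_N)=-\mu_N\big(\cH_{A^N}q_h(Y)\big)+O(1/N),
\end{equation}
and $(\mu_N)$ has bounded cost.

\smallskip
\noindent\textbf{Step 3: the limit.}
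From any subsequence, extract a further one as in Lemma~\ref{lem_limit}. Its limit
$k$ satisfies $C_k\geq0$, and lies in $\bH$ by Proposition~\ref{prop_liminf}. By
Step 1, \eqref{eq_LLN} and the Cauchy--Schwarz inequality,
\[
\mu_N\big(|A^N-A|\,(1+|Y|^2)\big)\to0 .
\]
We may therefore replace $A^N$ by $A$ in~\eqref{eq_cost}, and~\eqref{eq_limH} gives
$I_N(\mu_N)\to J_h(k)$. In the same way, \eqref{eq_expL} and~\eqref{eq_limL} give
for $\phi\in\bH_M$:
\[
0=\mu_N\big(\cL_F\,q_\phi(Y)\big)
\to\tfrac14\big[Q_k(h,\phi)-\langle k-k_0,\phi\rangle_\bH\big].
\]
Since $M$ can be arbitrarily large, $k$ solves~\eqref{eq_EL} by density, and $k=k_h$
by Lemma~\ref{lem_EL}. The limits do not depend on the subsequence, so the whole
sequence converges.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm_main}}

Let $h\in\cB$, and let $h_M\in\cB\cap\bH_M$ be its orthogonal projection on $\bH_M$.
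By Lemma~\ref{lem_EL}, $k_{h_M}\to k_h$ in $\bH$, hence in $L^2(\square)$ and in
$\cT'_s$. It follows that $J_{h_M}(k_{h_M})\to J_h(k_h)$. It also follows from
Proposition~\ref{prop_recovery} that $C_{k_h}\geq0$, so the symmetric form $Q_{k_h}$
is non-negative. By~\eqref{eq_EL}, for every $\phi\in\bH$,
\[
J_\phi(k_h)=\frac14Q_{k_h}(h,\phi)-\frac18Q_{k_h}(\phi,\phi)
=\frac18Q_{k_h}(h,h)-\frac18Q_{k_h}(\phi-h,\phi-h).
\]
This is maximal at $\phi=h$, which proves~\eqref{eq_max}.

Suppose now that $k_h$ belongs to the open set $\mathcal O$. Then
$k_{h_M}\in\mathcal O$ for large $M$. For such an $M$, the measures that
Proposition~\ref{prop_recovery} associates with $h_M$ satisfy
$\mu_N(\Pi^N)\in\mathcal O$ for large $N$. By~\eqref{eq_DVlow},
\[
\liminf_{N\to\infty}\liminf_{T\to\infty}\frac1T\log
\Prob\big(\bar\Pi^N_T\in\mathcal O\big)\geq-J_{h_M}(k_{h_M}).
\]
As $M\to\infty$, the right-hand side tends to $-J_h(k_h)=-\cI(k_h)$. This
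proves~\eqref{eq_lower}.\qed

\appendix

\section{The Euler--Lagrange equation}\label{app_EL}

\begin{proof}[Proof of Lemma~\ref{lem_EL}]
Let $h\in\cB$. By~\eqref{eq_Qbound} and the Riesz theorem, for each $k\in\bH$ there
is a unique $S_hk\in\bH$ such that $\langle S_hk-k_0,\phi\rangle_\bH=Q_k(h,\phi)$ for
all $\phi\in\bH$. The solutions of~\eqref{eq_EL} are the fixed points of $S_h$.
By~\eqref{eq_fourier}, $\|\cdot\|_2\leq\frac2\pi\|\cdot\|_\bH$. Hence
\[
\|S_hk-S_hk'\|_\bH\leq\tfrac14\|k-k'\|_2\|h\|_\bH\leq\tfrac14\|k-k'\|_\bH ,
\]
and $S_h$ has a unique fixed point $k_h$. Continuity follows from the bound, for
$h'\in\cB$,
\[
\tfrac34\|k_{h'}-k_h\|_\bH\leq\|S_{h'}k_h-S_hk_h\|_\bH
\leq\tfrac14\big(\tfrac14+\|k_h\|_2\big)\|h'-h\|_\bH .\qedhere
\]
\end{proof}

\begin{remark}\label{rem_nbhd}
Let $\sigma_*=\min\bar\sigma>0$. Then $\cK$ contains every $k\in\bH$ with
$\|k-k_0\|_\bH\leq\sigma_*^2/2$. To see this, let $X$ be the matrix of
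$C_{k_0}-\sigma_*$ on the first $M$ modes. The identity above~\eqref{eq_limG} gives
$DX+XD=2(A-\sigma_*D)\geq0$. Testing on the eigenvectors of $X$ shows that $X\geq0$,
so $C_{k_0}\geq\sigma_*$. Thus $C_k\geq\sigma_*/2$, and
$Q_k(\phi,\phi)\geq\frac12\sigma_*^2\|\phi\|_\bH^2$ for $\phi\in\bH$. The Riesz
theorem for the scalar product $Q_k$ then provides a bias $h$ that
satisfies~\eqref{eq_EL}, with $\|h\|_\bH\leq1$.
\end{remark}

\end{document}
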